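\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{constr}{Construction}
\newtheorem*{example}{Example}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\disc}{\mathtt{Disc}(\cI,{\geq}p,\mu)}
\newcommand{\eps}{\varepsilon}

\title{Perfect Packings in Hypergraphs with Quasirandom Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lenz and Mubayi found a class of $k$-graphs $F$ that perfectly pack every large $k$-graph which is
quasirandom in a sense $\cI$ and whose vertex links are quasirandom in a sense $\cJ$. For every $k$
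and all full antichains $\cI$ and $\cJ$, we replace their sufficient condition by a finite criterion
that is both necessary and sufficient. More generally, we allow any list of quasirandomness
hypotheses on the links of sets of any sizes, and we determine the lists for which this criterion is
correct. For every list without exception, we characterize the $F$ for which some packing must cover
all but a bounded number of vertices.
\end{abstract}

\section{Introduction}

We identify a $k$-uniform hypergraph, or $k$-graph, $H$ with its edge set and write $v(H)$ for its
number of vertices. The \emph{link} of a $q$-set $Q\subseteq V(H)$ is the $(k-q)$-graph
$L_H(Q)=\{e\setminus Q: Q\subseteq e\in H\}$ on $V(H)\setminus Q$. In particular,
$L_H(\emptyset)=H$. An \emph{$F$-packing} is a family of vertex-disjoint copies of $F$, and it is
\emph{perfect} if it covers every vertex.

Hypergraphs admit many inequivalent notions of quasirandomness, indexed by antichains. Lenz and
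Mubayi~\cite{LM1} proved that the weakest of the usual notions, together with minimum degree
$\Omega(n^{k-1})$, forces a perfect $F$-packing for every linear $F$. In~\cite{LM2} they imposed an
arbitrary notion $\cI$ on $H$ and another notion $\cJ$ on its vertex links, and obtained perfect
packings of all \emph{$(\cI,\cJ)$-adapted} $F$. They noted that these hypotheses can be weakened for
some $F$, and showed that they cannot be weakened for large cliques.

Later work has concentrated on degree conditions. For weak quasirandomness and minimum vertex
degree, Ding, Han, Sun, Wang and Zhou~\cite{D1} reduced packing to covering, and described the
admissible $F$ when $k=3$ or $F$ is $k$-partite. In~\cite{D2} they treated $k$-partite $F$ under one
stronger notion and obtained partial results for minimum codegree. Lang~\cite{La} placed the
reduction in a general tiling framework. The problem of forcing a single copy of $F$ was solved by
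Reiher, R\"odl and Schacht~\cite{RRS} for weakly quasirandom $3$-graphs, and recently by Li and
Liu~\cite{LL1,LL2} for general notions. Here we return to the setting of~\cite{LM2}, where several
notions act at once and every individual vertex must be covered.

\subsection{Notions of Hypergraph Quasirandomness}

Let $\cI$ be a nonempty antichain of proper subsets of $[r]$. An \emph{$\cI$-layout} on a set $V$
consists of an $|I|$-graph $G_I$ on $V$ for each $I\in\cI$. Its \emph{cliques} are the tuples
$(x_1,\dots,x_r)$ of distinct vertices with $\{x_i:i\in I\}\in G_I$ for all $I$. As in~\cite{LM2},
an $n$-vertex $r$-graph satisfies $\disc$ if, in every $\cI$-layout with $N$ cliques, at least
$pN-\mu n^r$ cliques are orderings of edges. The antichain is \emph{full} if its union is $[r]$. (We
have excluded $\cI=\{[r]\}$, which would force the $r$-graph to be almost complete.)

\begin{definition}
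Fix $k\ge2$. A \emph{condition} is a pair $(q,\cI)$, where $0\le q<k$ and $\cI$ is such an antichain
on $[k-q]$. A \emph{list} $\cC$ is a nonempty set of conditions. A $k$-graph $H$ is
\emph{$(\cC,p,\mu)$-quasirandom} if $L_H(Q)$ satisfies $\disc$ for every $(q,\cI)\in\cC$ and every
$q$-set $Q$.

A $k$-graph $F$ is \emph{$\cC$-packable} if for each $p>0$ there are $\mu>0$ and $n_0$ such that
every $(\cC,p,\mu)$-quasirandom $k$-graph of order $n\ge n_0$ with $v(F)\mid n$ has a perfect
$F$-packing. It is \emph{nearly $\cC$-packable} if for each $p>0$ there are $\mu>0$, $n_0$ and $C$
such that every $(\cC,p,\mu)$-quasirandom $k$-graph of order at least $n_0$ has an $F$-packing
missing at most $C$ vertices.
\end{definition}

The hypothesis of~\cite[Theorem 1]{LM2} is the list $\cC(\cI,\cJ)=\{(0,\cI),(1,\cJ)\}$ with $\cI$
full. Since $p$ is arbitrary, nothing is lost by using the same density in all conditions. The
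condition $(q,\{\emptyset\})$ is a lower bound on the minimum $q$-degree.

\begin{definition}
A \emph{complex} on $[r]$ is a nonempty family $S$ of proper subsets of $[r]$ that is closed under
taking subsets. Its nonempty members are \emph{inputs}, and the subsets of $[r]$ outside $S$ are
\emph{outputs}. We write $\langle\cI\rangle$ for the complex generated by $\cI$. The \emph{rules} of
a condition $(q,\cI)$ are the images, under all permutations of $[k]$, of the pair $(S,P)$ given by
\[
 S=\{A\subseteq[k]:A\cap[k-q]\in\langle\cI\rangle\},\qquad P=[k]\setminus[k-q].
\]
A rule is \emph{full} if $S$ contains all singletons, which happens exactly when $\cI$ is full. A
list is \emph{balanced} if for each of its rules $(S,P)$ it has a full rule $(S',P')$ with
$S\subseteq S'$.
\end{definition}

For an ordered set $e=\{v_1<\dots<v_r\}$ and $A\subseteq[r]$, let $e_A=\{v_i:i\in A\}$. We call $A$
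the \emph{position} of $e_A$ in $e$.

\begin{definition}
A \emph{$\cC$-layering} of $F$ consists of a linear order on $V(F)$, a partition of $F$ into layers
$F_1,\dots,F_m$, a rule $(S_t,P_t)$ of $\cC$ for each layer, and a labeling $\lambda$ of the nonempty
vertex sets of size at most $k$. Sets of different sizes get different labels, and we require the
following.
\begin{itemize}
\item[(L1)] For each $t$ and $A$, all edges $e\in F_t$ have the same label
$\lambda(e_A)=:\lambda_t(A)$.
\item[(L2)] If $A\notin S_t$, $s\le t$ and $\lambda_s(B)=\lambda_t(A)$, then $s=t$ and $B=A$.
\end{itemize}
The layering is \emph{full} if all its rules are full. A \emph{class} is a nonempty set consisting
of all vertices with a given label. A class $Z$ is a \emph{root} if $e\cap Z\subseteq e_{P_t}$ for
all $t$ and all $e\in F_t$.
\end{definition}

Thus the edges of a layer look alike, and the outputs of each layer carry new labels. Layerings are
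in the spirit of the face-layered hypergraphs of Li and Liu~\cite{LL2}. What the packing problem
adds is the mixing of different conditions, the roots, and the sizes of the classes.

\begin{example}
Let $\cC=\{(0,\{\{1,2\},\{2,3\}\})\}$. Then $K_4^{(3)}$ has a $\cC$-layering with layers
$\{123,124\}$ and $\{134,234\}$, whose output pairs are $12$ and $34$ (compare~\cite{RRS2}). The
other four pairs share one label, and so do the four vertices.
\end{example}

\subsection{Our Results}

Our main theorem is an exact criterion for balanced lists.

\begin{thm}\label{thm:main}
Let $k\ge2$ and let $\cC$ be a balanced list. A $k$-graph is $\cC$-packable if and only if it has a
$\cC$-layering with a root of size one.
\end{thm}

The criterion can be checked by a finite search. Here are some of the lists it covers.
\begin{itemize}
\item The list $\cC(\cI,\cJ)$ is balanced whenever $\cI$ and $\cJ$ are full. So is any list of full
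conditions, on links of any sizes. For instance, let $k=3$ and assume only that the vertex links are
quasirandom graphs. Then every $3$-partite $F$ is packable: put the edges through one vertex in the
first layer and all other edges in the second.
\item The list $\cC(\cI,\{\emptyset\})$ is balanced for every full $\cI$. When $k=3$ and $\cI$
consists of singletons, this is the case solved in~\cite{D1}.
\item If $\cI$ is full and contains a $(k-1)$-set, then $\cC(\cI,\cJ)$ is balanced for every $\cJ$.
\end{itemize}

We can also say exactly which hypotheses are needed to pack a clique.

\begin{cor}\label{cor:clique}
Let $r>k\ge3$. Then $K_r^{(k)}$ is $\cC(\cI,\cJ)$-packable if and only if $\cI=\binom{[k]}{k-1}$ and
the $(k-1)$-graph $K_{r-1}^{(k-1)}$ has a $\{(0,\cJ)\}$-layering.
\end{cor}

So the global hypothesis of~\cite[Corollary 2]{LM2} is needed for every $r>k$, while its link
hypothesis is not. By the example, $\cJ=\{\{1,2\},\{2,3\}\}$ suffices for $K_5^{(4)}$.

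If a bounded number of vertices may be left over, we need no assumption on the list.

\begin{thm}\label{thm:near}
Let $\cC$ be any list. A $k$-graph is nearly $\cC$-packable if and only if it has both a full
$\cC$-layering and a $\cC$-layering with a root (of any size).
\end{thm}

Let $\gcd_\cC(F)$ be the greatest common divisor of the sizes of all classes in all full
$\cC$-layerings of $F$, taken to be $0$ if there is no such layering.

\begin{thm}\label{thm:gcd}
Let $\cC$ be any list. Every $\cC$-packable $F$ has a full $\cC$-layering and a $\cC$-layering with
a root of size one. Conversely, if $F$ has a $\cC$-layering with a root of size one and
$\gcd_\cC(F)=1$, then $F$ is $\cC$-packable.
\end{thm}

This contains~\cite[Theorem 1]{LM2}. Indeed, the two edge orderings in the definition of an
$(\cI,\cJ)$-adapted $k$-graph give a full layering and a rooted layering in which every layer is a
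single edge and all labels are distinct.

Next we show that balance is the right assumption in Theorem~\ref{thm:main}. Suppose that $\cC$ has
a condition with $q\ge1$. If $\cC$ has no full rule, then a single edge has a root of size one but is
not packable, by Theorem~\ref{thm:gcd}. Every other unbalanced list has a parity obstruction.

\begin{prop}\label{prop:parity}
Let $\cC$ be an unbalanced list with a full rule and a condition with $q\ge1$. There is a $k$-graph on
$2k$ vertices that has a full $\cC$-layering and a $\cC$-layering with a root of size one, but is not
$\cC$-packable.
\end{prop}

\begin{prop}\label{prop:three}
If $\cC$ is unbalanced and the complex of some full rule contains all $(k-2)$-sets, then every
$\cC$-packable $F$ has $\gcd_\cC(F)=1$.
\end{prop}

Together these results characterize the packable $3$-graphs for every list. For the remaining
unbalanced lists, which have $k\ge4$, we do not give an exact criterion for perfect packings. There
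Theorem~\ref{thm:near} settles the problem up to a bounded number of vertices.

Sections~\ref{sec:absorb} and~\ref{sec:embed} develop the absorbing and embedding tools.
Section~\ref{sec:pack} uses them to find packings, and Section~\ref{sec:constr} contains the
constructions that prove necessity. Throughout, $f=v(F)$, and we assume that $F$ has an edge, since
the results are trivial otherwise.

\section{Absorbing Sets}\label{sec:absorb}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRSz}, in the form developed
by Lo and Markstr\"om~\cite{LoM} and Han~\cite{Han}. In this section a \emph{copy} is the vertex set
of a copy of $F$.

\begin{lemma}\label{lem:absorb}
Let $H$ run through a sequence of $k$-graphs whose orders $n$ tend to infinity. Suppose that the
following hold.
\begin{itemize}
\item[(A)] For each $\delta>0$ there is $\gamma>0$ such that, for large $n$, every set of at least
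$\delta n$ vertices contains at least $\gamma n^f$ copies.
\item[(B)] There are $C\ge0$ and $0<\beta<1$ such that, for large $n$ and all disjoint sets $X,Y$ with
$|X|>C$ and $|Y|\le\beta n$, some copy meets $X$ and avoids $Y$.
\end{itemize}
Then $H$ has an $F$-packing missing $O(1)$ vertices. It has a perfect $F$-packing for large $n$ if in
addition $C=0$, $f\mid n$, and the following holds for some set $D\subseteq[f]$ with $\gcd D=1$.
\begin{itemize}
\item[(C)] For each $\delta>0$ there is $\gamma>0$ such that, for large $n$, all $a\in D$ and all
disjoint sets $U,U'$ of size at least $\delta n$, at least $\gamma n^f$ copies have $f-a$ vertices in
$U$ and $a$ vertices in $U'$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eps=\beta/(4f)$ and $\eta=\eps/8$. Let $N(v)$ be the family of $(f-1)$-sets that form a copy
with $v$. By (A), there is $\gamma>0$ such that $N(v)$ has density at least $\gamma$ for all but
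$\eta n$ vertices. Choose $m$ with $(1-\gamma)^m\le\eta$, and put $\delta=\eta/m$ and
$\theta=\eta\delta/(12m)$. Call $u,v$ \emph{close} if $N(u)\cap N(v)$ has density at least $\theta$.

Pick $(f-1)$-sets $T_1,\dots,T_m$ independently at random, and place $v$ in part $i$ for the least
$i$ with $T_i\in N(v)$. By Markov's inequality, some outcome has at most $6\eta n$ unplaced vertices
and at most $3m\theta n^2$ ordered non-close pairs inside parts. Let $V_0$ consist of the unplaced
vertices. Move into $V_0$ the at most $\eta n$ vertices that fail to be close to more than
$\delta n/4$ vertices of their part, and then all parts with fewer than $\delta n$ vertices. Now
$|V_0|\le\eps n$. Let $V_1,\dots,V_d$ be the remaining parts, so that $d\le m$.

Any two vertices $u,v\in V_i$ are both close to $\Omega(n)$ vertices $w$. Taking disjoint sets
$T\in N(u)\cap N(w)$ and $T'\in N(w)\cap N(v)$, we find $\Omega(n^{2f-1})$ \emph{connectors}
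$L=T\cup\{w\}\cup T'$ for which $L\cup\{u\}$ and $L\cup\{v\}$ have perfect packings. Given an $f$-set
$B\subseteq V_i$, use (A) to choose a copy $B'\subseteq V_i\setminus B$, pair its vertices with those
of $B$, and join the pairs by disjoint connectors. The union $A$ of $B'$ and the connectors has
$2f^2$ vertices and \emph{absorbs} $B$, meaning that $A$ and $A\cup B$ both have perfect packings.
Thus every such $B$ has $\Omega(n^{2f^2})$ absorbers.

Select each $2f^2$-set with probability $\rho n^{1-2f^2}$, where $\rho$ is a small constant. By
Chernoff's inequality every $B$ has $\Omega(\rho n)$ selected absorbers with high probability, while
the expected number of intersecting pairs is $O(\rho^2n)$. Delete the intersecting sets and the sets
that absorb nothing. For some outcome and some constant $\omega>0$, we obtain disjoint absorbers
covering at most $\eps n$ vertices, of which at least $\omega n$ absorb any given $B$.

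Set these absorbers aside. If (C) holds, also reserve, for each $a\in D$ and $j\ge2$, a further $f$
disjoint copies with $f-a$ vertices in $V_1$ and $a$ in $V_j$. Use (B) repeatedly to cover all but $C$
of the unused vertices of $V_0$; fewer than $\beta n$ vertices are in use throughout. Then use (A)
greedily until the set $R$ of unused vertices outside $V_0$ has size less than $\omega n$. Split each
$R\cap V_i$ into $f$-sets and a remainder, and absorb the $f$-sets with distinct absorbers. At most
$C+mf$ vertices are left.

Under the additional hypotheses, return some reserved copies to $R$ before absorbing. Since
$\gcd D=1$, this can be done so that $f$ divides $|R\cap V_j|$ for every $j\ge2$. As $C=0$ and
$f\mid n$, it then divides $|R\cap V_1|$ too, and no vertex is left.
\end{proof}

\section{Embedding Lemma}\label{sec:embed}

\begin{definition}
Let $S$ be a complex on $[r]$ and $|V|=n$. An \emph{$S$-box} is a set of the form
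$K=\{x\in V^r: x_A\in X_A\text{ for all }A\in S\}$, where $X_A\subseteq V^A$ and
$x_A=(x_i)_{i\in A}$. A relation $R\subseteq V^r$ is \emph{$(S,p,\mu)$-dense} if
$|R\cap K|\ge p|K|-\mu n^r$ for every $S$-box $K$.
\end{definition}

In this section $G$ is an ordered, labeled hypergraph with layers $G_1,\dots,G_m$ satisfying (L1)
and (L2). We allow $G_t$ to have any uniformity $r_t\le k$ and any complex $S_t$ on $[r_t]$.

\begin{lemma}\label{lem:embed}
For every $p>0$ there are $\mu,\gamma>0$ and $n_0$ with the following property. If $|V|=n\ge n_0$ and
$R_t\subseteq V^{r_t}$ is $(S_t,p,\mu)$-dense for each $t$, then at least $\gamma n^{v(G)}$ injections
$V(G)\to V$ send every edge of every $G_t$, listed in increasing order, into $R_t$.
\end{lemma}

We quote two theorems. Let $\Lambda$ be the set of labels of $G$. A \emph{structure} is a finite
ordered set whose nonempty subsets of size at most $k$ are labeled by elements of $\Lambda$. Copies of
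a structure must preserve the order and all labels.

\begin{thm}[Ne\v set\v ril--R\"odl~\cite{NR}, Abramson--Harrington~\cite{AH}]\label{thm:ramsey}
For all structures $X,Y$ and every $c$, there is a structure $Y^*$ such that each $c$-coloring of the
copies of $X$ in $Y^*$ is constant on those lying in some copy of $Y$.
\end{thm}

\begin{thm}[Elek--Szegedy~\cite{ES}]\label{thm:ES}
Let $\mathbf V$ be an ultraproduct of finite sets whose sizes tend to infinity, and give its powers
their Loeb measures. Given finitely many measurable sets $\mathbf R_t\subseteq\mathbf V^{r_t}$ with
$r_t\le k$, there are symmetric measurable maps $\phi_j:\mathbf V^j\to[0,1]$, $1\le j\le k$, and Borel
sets $W_t$ such that:
\begin{itemize}
\item for every $N$ and a random $x\in\mathbf V^N$, the variables $\phi_{|T|}(x_T)$ with
$T\subseteq[N]$ and $1\le|T|\le k$ are independent and uniform;
\item up to a null set, $\mathbf R_t=\{x:(\phi_{|A|}(x_A))_{\emptyset\ne A\subseteq[r_t]}\in W_t\}$.
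\end{itemize}
\end{thm}

This is their Euclidean correspondence together with their lifting lemma. When $r_t<k$, one applies
it to $\mathbf R_t\times\mathbf V^{k-r_t}$. The coordinates $A\not\subseteq[r_t]$ are then irrelevant,
since resampling $x_{r_t+1},\dots,x_k$ resamples all of them without affecting membership.

We also need a standard estimate.

\begin{lemma}\label{lem:random}
Fix $j\ge1$ and $\eps>0$. Let $|U_1|,\dots,|U_j|\le n$, and let
$h:U_1\times\dots\times U_j\to[-1,1]$ have independent values of mean zero. With probability
$1-e^{-\Omega(n)}$, we have $|\sum_xh(x)u_1(x)\cdots u_j(x)|\le\eps n^j$ for all $[-1,1]$-valued
functions $u_1,\dots,u_j$ such that $u_i$ does not depend on $x_i$.
\end{lemma}

\begin{proof}
By multilinearity it is enough to consider the at most $2^{jn^{j-1}}$ choices with values $\pm1$. By
Hoeffding's inequality, each fails with probability at most $2e^{-\eps^2n^j/2}$.
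\end{proof}

The next lemma deals with one layer. Fix $t$ and $p$, and write $r=r_t$. A \emph{$t$-edge} of a
structure is an $r$-set $e$ in which each $e_A$ has label $\lambda_t(A)$. Attach independent random
variables $\xi_T$ to the labeled sets $T$. A \emph{system} assigns to each $t$-edge $e$ an event of
probability at least $p$ that is determined by the variables $\xi_{e_A}$ with $A\notin S_t$. For a
set $E$ of $t$-edges, let $\mathbf 1_E$ be the indicator that all their events occur.

\begin{lemma}\label{lem:layer}
For every structure $Y$ there is a structure $Y^*$ such that, for each system on $Y^*$, the set $E$ of
$t$-edges of some copy of $Y$ satisfies $\mathbb E\mathbf 1_E>0$.
\end{lemma}

Step 1 below is akin to Hrushovski's independence theorem for measures~\cite{Hr}. Step 2 is related
to the exchanges of adjacent vertices used by Li and Liu~\cite{LL1}.

\begin{proof}
Suppose not. Then every structure carries a system in which all copies of $Y$ have probability zero.
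Choose structures $X_1\subseteq X_2\subseteq\cdots$ such that every structure embeds in one of them.
For each $j$, apply Theorem~\ref{thm:ramsey} once for every substructure $X$ of $X_j$. Here we color a
copy of $X$ by the numbers $\mathbb E\mathbf 1_E$, for all sets $E$ of its $t$-edges, rounded to
multiples of $1/j$. We obtain a system on $X_j$ in which these numbers depend, up to $1/j$, only on
the isomorphism type of $(X,E)$. Along a subsequence they converge to limits $\tau(X,E)$.

Consequently, for every $\eps>0$, every structure carries an \emph{$\eps$-accurate} system, in which
all these expectations are within $\eps$ of the corresponding values of $\tau$. Moreover,
$\tau(Y,E_Y)=0$, where $E_Y$ is the set of all $t$-edges of $Y$. We derive a contradiction in three
steps.

\medskip\noindent\textbf{Step 1:} \emph{$\tau(X,E)$ depends only on the ordered $r$-graph $E$.}
Vertices outside $\bigcup E$ are clearly irrelevant, and $E$ determines the labels of all subsets of
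its edges. So it suffices to compare structures $X,X'$ that differ only in the label of one set $T$
contained in no edge of $E$.

Replace each vertex of $T$ by $M$ consecutive clones. A set containing at most one clone of each
vertex inherits its label, and other sets are labeled arbitrarily. The exception is that each clone
$y\in[M]^T$ of $T$ is labeled as in $X$ or as in $X'$ according to a sign $h(y)=\pm1$. Each $y$
determines a copy of $X$ or $X'$, and in it a copy $E_y$ of $E$. For each outcome of a system,
$\mathbf 1_{E_y}$ is a product of functions of $y$ that each omit a coordinate. By
Lemma~\ref{lem:random}, for large $M$ we can choose $h$ so that the averages over $y$ of $h(y)$ and of
$h(y)\mathbf 1_{E_y}$ always have absolute value at most $\eps$. Taking expectations in an
$\eps$-accurate system gives $\tau(X,E)-\tau(X',E)=O(\eps)$, as required.

We now write $\tau(E)$. If $\tau(E)$ is defined and $\hat E$ has a homomorphism to $E$ that is
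increasing on each edge, then $\tau(\hat E)$ is defined as well, by pulling back labels.

\medskip\noindent\textbf{Step 2:} \emph{Splitting a vertex.} Fix a vertex $v$ of $E$ and $i\in[r]$.
Let $D$ consist of the edges of $E$ with $v$ in position $i$, let $B$ consist of the other edges
containing $v$, and let $E_0=E\setminus(B\cup D)$. Insert a new vertex $w$ anywhere in the order such
that no vertex of $\bigcup D$ lies strictly between $v$ and $w$. Form $E'$ by replacing $v$ with $w$
in the edges of $D$. We claim that $\tau(E')=\tau(E)$.

Take consecutive clones $v_1,\dots,v_M$ of $v$ and $w_1,\dots,w_M$ of $w$. Write $D(u)$ and $B(u)$ for
$D$ and $B$ with $v$ replaced by $u$. Choose an $\eps$-accurate system on a structure containing $E_0$
and all $D(v_j)$, $D(w_j)$ and $B(v_j)$. Put
\[
 d_j=\mathbf 1_{D(v_j)}-\mathbf 1_{D(w_j)},\qquad b_j=\mathbf 1_{B(v_j)}.
\]
No output $T$ of an edge $e\in D$ lies in an edge $e'\in B$. Otherwise $T\cup\{v\}$ would be an output
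of $e$ contained in $e'$. By (L2) it would have the same position in both edges, and then so would
$v$. Hence the families $(d_j)$ and $(b_j)$ depend on disjoint sets of variables and are independent.

The ordered $r$-graphs $D(u)\cup D(u')$, for distinct clones $u,u'$ of $v$ or $w$, are all isomorphic.
So $|\mathbb E\,d_jd_l|\le4\eps$ for $j\ne l$. By the Cauchy--Schwarz inequality,
\begin{align*}
 |\tau(E)-\tau(E')|&\le2\eps+\Big|\mathbb E\Big[\mathbf 1_{E_0}\frac1M\sum_jd_jb_j\Big]\Big|\\
 &\le2\eps+\Big(\frac1{M^2}\sum_{j,l}\mathbb E[d_jd_l]\,\mathbb E[b_jb_l]\Big)^{1/2}
 \le2\eps+\Big(\frac1M+4\eps\Big)^{1/2}.
\end{align*}
Since $M$ and $\eps$ are arbitrary, the claim follows.

\medskip\noindent\textbf{Step 3:} \emph{Reduction to an $r$-partite $r$-graph.} Start with $E_Y$. For
$i=r,r-1,\dots,1$ in turn, apply Step 2 to every original vertex $v$, placing $w$ after all original
vertices and before all previously created ones. This is allowed: in an edge of $D$, the vertices
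before $v$ are original and those after $v$ were created earlier. The result is an $r$-partite
$r$-graph whose parts are consecutive intervals. For some $N$ it lies in the complete such $r$-graph
$K(N)$ with parts of size $N$, so $\tau(E_Y)\ge\tau(K(N))$.

In a system on $K(M)$, the edges whose events occur have expected density at least $p$. By Jensen's
inequality, applied once for each part and once for the expectation, a random part-preserving map
$K(N)\to K(M)$ uses only such edges with probability at least $p^{N^r}$. The map is injective with
probability $1-O(1/M)$. Using accurate systems and letting $M\to\infty$, we get
$\tau(K(N))\ge p^{N^r}>0$. This contradicts $\tau(E_Y)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Suppose there are counterexamples with $\mu,\gamma\to0$ and $n\to\infty$, and apply
Theorem~\ref{thm:ES} to their ultraproduct. Given Borel sets $B_A\subseteq[0,1]$ for the inputs $A$ of
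$S_t$, the set of $x$ with $\phi_{|A|}(x_A)\in B_A$ for all these $A$ agrees, up to a null set, with an
ultraproduct of $S_t$-boxes. So $\mathbf R_t$ occupies at least a $p$ proportion of it. It follows
that, for almost all values of the input coordinates, the section of $W_t$ has measure at least $p$.

Let the $\xi_T$ be independent and uniform on $[0,1]$. Call a $t$-edge $e$ \emph{realized} if
$(\xi_{e_A})_A\in W_t$. By the choice of the sequence, the probability that all edges of $G$ are
realized is zero. For a contradiction, we show by induction on $t$ that in every structure $Y$, with
positive probability all $s$-edges with $s\le t$ are realized. This is trivial for $t=0$.

For $t\ge1$, take $Y^*$ from Lemma~\ref{lem:layer}. Call $\xi_T$ \emph{new} if $T$ has label
$\lambda_t(A)$ for some $A\notin S_t$, and \emph{old} otherwise. By (L2), the $s$-edges with $s<t$
involve only old variables, and the new variables of a $t$-edge are exactly those of its outputs. By
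induction, a positive-measure set of values of the old variables realizes all $s$-edges of $Y^*$ with
$s<t$. After fixing almost any such values, the events that the $t$-edges are realized form a system.
By Lemma~\ref{lem:layer} and Fubini's theorem, with positive probability some copy of $Y$ has all its
$s$-edges realized for $s\le t$. Each of the finitely many copies has the same probability of this,
which completes the induction.
\end{proof}

\section{Packing Layered Hypergraphs}\label{sec:pack}

\subsection{Layouts and boxes}

We regard an $r$-graph as the relation consisting of all orderings of its edges.

\begin{lemma}\label{lem:boxes}
A $(\langle\cI\rangle,p,\mu)$-dense $r$-graph satisfies $\disc$. Conversely, an $r$-graph satisfying
$\disc$ is $(\langle\cI\rangle,p,r^r\mu+O(1/n))$-dense.
\end{lemma}

\begin{proof}
The cliques of a layout are the tuples with distinct entries in a box, which gives the first claim.
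Conversely, any box $K$ can be defined by sets $X_I$ with $I\in\cI$. Assign the vertices independently
and uniformly to parts $V_1,\dots,V_r$. Let $U=\bigcup\cI$, and let $K'$ consist of the $x\in K$ with
distinct entries such that $x_i\in V_i$ for all $i\in U$. Let $G_I$ consist of the underlying sets of
the tuples in $X_I\cap\prod_{i\in I}V_i$. The cliques of this layout form the disjoint union of the
images of $K'$ under the permutations of $U$ that fix every $I\in\cI$ setwise. Each image contains the
same number of edges, so $K'$ contains at least $p|K'|-\mu n^r$ of them. A tuple of $K$ with distinct
entries lies in $K'$ with probability $r^{-|U|}$, and taking expectations finishes the proof.
\end{proof}

Let $H$ be $(\cC,p,o(1))$-quasirandom on $V$, and let $(S,P)$ be a rule of $\cC$. Fixing the
coordinates in $P$ turns an $S$-box into a box for the corresponding link condition. Summing over
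these coordinates shows that $H$ is $(S,p,o(1))$-dense.

More generally, take $P'\subseteq P$ and a map $g:V\to V$. Let $H^{g,P'}$ consist of the tuples that
become edges when $g$ is applied to their coordinates in $P'$. The same summation shows that
\begin{equation}\label{eq:pull}
 H^{g,P'}\text{ is }(S,p,\zeta+o(1))\text{-dense},
\end{equation}
where $\zeta$ is the proportion of tuples in $V^P$ that have a repeated entry after this substitution.

\subsection{Sufficiency in Theorems~\ref{thm:near} and~\ref{thm:gcd}}

If either assertion failed, then for some $p$ there would be a sequence of
$(\cC,p,o(1))$-quasirandom $k$-graphs $H$ violating the corresponding conclusion of
Lemma~\ref{lem:absorb}. So it is enough to check the hypotheses of that lemma.

Take a full layering of $F$. For each class, add a $1$-uniform layer consisting of its vertices, with
complex $\{\emptyset\}$, and put these layers first. No vertex was an output before, so (L2) still
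holds. Any set of at least $\delta n$ vertices is a $(\{\emptyset\},\delta,0)$-dense relation. Apply
Lemma~\ref{lem:embed} with density $\min\{p,\delta\}$, using $H$ for the original layers. It gives
$\Omega(n^f)$ copies of $F$ in which each class lies in a prescribed set of size at least $\delta n$.
This proves (A). It also proves (C), with $D$ the set of all class sizes in full layerings.

For (B), take a layering with a root $Z$, and let $\mu,\gamma$ be given by Lemma~\ref{lem:embed} for
this layering and $p$. By (L1), the vertices of $Z$ occupy the same set $P'_t\subseteq P_t$ of
positions in all edges of $F_t$. Put $\beta=\gamma/(4f)$. Let $C=0$ if $|Z|=1$, and let $C$ be a large
integer otherwise. Given $X$ and $Y$ as in (B), choose a map $g$ from $V$ onto $C+1$ vertices of $X$
with fibers as equal as possible.

In~\eqref{eq:pull} we have $\zeta=o(1)$ if $|Z|=1$, and $\zeta\le k^2/(C+1)+o(1)$ in general. So we
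may assume that each $R_t=H^{g,P'_t}$ is $(S_t,p,\mu)$-dense. Lemma~\ref{lem:embed} gives at least
$\gamma n^f$ injections $\psi$. Replacing $\psi(z)$ by $g(\psi(z))$ for all $z\in Z$ turns each of them
into a homomorphism $F\to H$ that sends $Z$ into $X$. At most $(f\beta+o(1))n^f$ choices of $\psi$ send
a vertex outside $Z$ into $Y\cup g(V)$. If $|Z|>1$, at most $(f^2/(C+1)+o(1))n^f$ choices identify two
vertices of $Z$. For large $C$, some $\psi$ has neither defect and gives the required copy.\qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:clique}}

Both are deduced from Theorem~\ref{thm:gcd}, whose necessity part is proved in
Section~\ref{sec:constr}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is contained in Theorem~\ref{thm:gcd}. Conversely, take a layering with a root of size one.
As $\cC$ is balanced, we can replace each rule by a full rule whose complex contains the old one. This
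only removes outputs, so (L2) is preserved. We obtain a full layering with a class of size one. Hence
$\gcd_\cC(F)=1$ and Theorem~\ref{thm:gcd} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
Suppose that $K_r^{(k)}$ is packable, and take a layering with a root $\{z\}$. Deleting $z$ from the
layers that contain it gives a $\{(0,\cJ)\}$-layering of its link. Let $e$ be an edge avoiding $z$. If
$\cI\ne\binom{[k]}{k-1}$, then $e$ has an output $T$ of size $k-1$. But $T$ is also an output of
$T\cup\{z\}$. By (L2) the two edges lie in one layer, and by (L1) we get $z\in e$, a contradiction.

Conversely, the list is balanced when $\cI=\binom{[k]}{k-1}$. Given a layering of the link of $z$,
put $z$ last in the order and add it to every edge. Give $z$ a new label, and label $T\cup\{z\}$ by
$(\lambda(T),z)$. Then add each edge avoiding $z$ as a separate layer with a new label; its only output
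is the edge itself. Now $\{z\}$ is a root, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Constructions}\label{sec:constr}

As in~\cite{LM1,LM2,RRS}, our examples come from random labelings. Let $\Lambda$ be a finite set, and
let $Z_0\subseteq[n]$ have bounded size. Give the vertices of $Z_0$ a special label $*\notin\Lambda$.
Label every other nonempty subset of $[n]$ of size at most $k$ independently and uniformly from
$\Lambda$. The \emph{pattern} of a $k$-set $e$ is $(\lambda(e_A))_{\emptyset\ne A\subseteq[k]}$. For a
set $\cP$ of patterns, let $H(\cP)$ consist of the $k$-sets whose pattern is in $\cP$.

\begin{lemma}\label{lem:pattern}
Suppose that for every rule $(S,P)$ of $\cC$, each labeling of the inputs in which $*$ occurs only at
vertices in $P$ extends to a pattern in $\cP$ with output labels in $\Lambda$. Then for each $\mu>0$,
with high probability $H(\cP)$ is $(\cC,|\Lambda|^{-2^k},\mu)$-quasirandom.
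\end{lemma}

\begin{proof}
Fix $(q,\cI)\in\cC$, a $q$-set $Q$ and the labels of its subsets, and put $r=k-q$. For nonempty sets
$T$ of size at most $r$ that avoid $Q\cup Z_0$, the vectors
$\ell(T)=(\lambda(T\cup Q'))_{Q'\subseteq Q}$ are independent and uniform on a set of size
$L=|\Lambda|^{2^q}$. Cut $[n]\setminus(Q\cup Z_0)$ into $O(1/\eps)$ intervals of size at most $\eps n$,
none of which straddles a vertex of $Q$. All but $O(\eps n^r)$ of the $r$-tuples $x$ lie in products of
distinct intervals. On each such product, the relative order of $Q$ and the entries of $x$ is constant.

Split a given $\langle\cI\rangle$-box according to these products and the values $\ell(x_B)$ on its
inputs. By hypothesis, on each piece there are values $c_A$, for $A\notin\langle\cI\rangle$, such that
$x$ is an edge of the link whenever $\ell(x_A)=c_A$ for all these $A$. Write the indicator of
$\ell(x_A)=c_A$ as $1/L+h_A(x_A)$, expand the product over $A$, and sum over the piece. The constant
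term contributes at least $L^{-2^r}=|\Lambda|^{-2^k}$ times the size of the piece.

In any other term, choose a maximal $A$ for which $h_A$ occurs, and fix the coordinates outside $A$.
Every other factor, including each constraint on an input, omits a coordinate of $A$. By
Lemma~\ref{lem:random}, the term is at most $\eps'n^r$ in absolute value, for any fixed $\eps'>0$ and
simultaneously for all boxes, with probability $1-e^{-\Omega(n)}$. Choose $\eps'\ll\eps\ll\mu$, take a
union bound over the conditions and the sets $Q$, and apply Lemma~\ref{lem:boxes}.
\end{proof}

In the first construction, each output records a bounded part of its history.

\begin{constr}
Put $D=|F|+2^f$ and $K=2^{k(D+2)}+1$. A \emph{tree of depth $0$} is a color from $\{0,\dots,K\}$. A
\emph{tree of depth $d+1$} consists of a top color, a rule $(S,P)$ of $\cC$, an output of $S$, and one
tree of depth $d$ for each input of $S$. Trees can be truncated to any smaller depth. Let $\Lambda$ be
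the set of trees of depth $D$ with nonzero top color, and let $*$ be a tree of depth $D$ with top
color $0$.

A pattern belongs to $\cP$ if there are a rule $(S,P)$ and a color $c\ne0$ such that:
\begin{itemize}
\item $*$ occurs only at vertices in $P$;
\item $c$ occurs nowhere in the trees labeling the inputs;
\item each output $A$ is labeled by the tree formed from $c$, $(S,P)$, $A$ and the input trees
truncated to depth $D-1$.
\end{itemize}
\end{constr}

The input trees use fewer than $K$ colors in total, so Lemma~\ref{lem:pattern} applies. The resulting
density does not depend on $|Z_0|$.

\begin{lemma}\label{lem:trees}
Every copy of $F$ in $H(\cP)$ has a $\cC$-layering in which $V(F)\cap Z_0$, if nonempty, is a root.
\end{lemma}

\begin{proof}
Partition the labeled subsets of $V(F)$ according to their trees truncated to depth $d$. The partitions
get finer as $d$ grows, and there are fewer than $2^f$ sets. So for some $d$ with $|F|\le d<D$, depths
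$d$ and $d+1$ give the same partition. Relabel each set by its size and its tree truncated to depth
$d+1$. Use the order of $[n]$, and put two edges in the same layer if they have the same new label.
Such edges have the same color and rule. Their input trees agree to depth $d$, and hence to depth
$d+1$, and their output trees agree to depth $d+1$ too. This proves (L1). Likewise, the new label of an
output determines its layer and its position.

Write $s\to t$ if an output label of layer $s$ is an input label of layer $t$. Suppose there is a cycle
$t_0\to t_1\to\dots\to t_j=t_0$, where $1\le j\le|F|$. By induction on $i\le j$, the color of layer
$t_0$ occurs at depth $i-1$ in an input tree of layer $t_i$, and thus at depth $i$ in all its output
trees. Truncation does not interfere, as $j\le d$. For $i=j$ this contradicts the choice of that color.
We can therefore number the layers so that $s\to t$ implies $s<t$, which gives (L2). Finally, the
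vertices with top color $0$ are exactly those in $Z_0$. They share one label and occur only in
positions from $P_t$.
\end{proof}

\begin{proof}[Necessity in Theorems~\ref{thm:near} and~\ref{thm:gcd}]
If $F$ has no layering with a root of size one, take $|Z_0|=1$. If it has no layering with a root at
all, take $|Z_0|=C+1$ for an arbitrary $C$. In each case, Lemma~\ref{lem:trees} shows that no copy of
$F$ meets $Z_0$.

Suppose now that $F$ has no full layering. Apply the construction to the full conditions of $\cC$, with
$Z_0=\emptyset$, to obtain an $F$-free $k$-graph satisfying them. If there are no full conditions, take
the empty $k$-graph. Add all $k$-sets that meet a fixed set $U$ of $\lfloor n/(2f)\rfloor$ vertices. For
a condition that is not full, some coordinate is unconstrained in every box, and requiring that
coordinate to lie in $U$ shows that the condition holds with density $1/(2f)$ and error $o(1)$. Every
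copy of $F$ meets $U$, so no packing covers more than $n/2$ vertices.
\end{proof}

The second construction generalizes the parity obstruction for $K_{2,2,2}$ in~\cite{LM1}.

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
We have $k\ge3$, since for $k=2$ every list with a full rule is balanced. Among the complexes of rules
that lie in no complex of a full rule, choose $S$ of maximum size. After permuting, we may assume that
$S\subseteq2^{[k-1]}$. By maximality, if the complex of a rule contains a permuted copy of $S$, then it
equals that copy. In particular, if a rule has an input of size $k-1$, then $S=2^{[k-1]}$ and the
complex of that rule is a copy of $S$.

Let $F$ have vertices $a_1<b_1<\dots<a_k<b_k$ and edges
\[
 E_A=\{b_i:i\in A\}\cup\{a_i:i\notin A\}\qquad(A\in S\cup\{[k]\}).
\]
Labeling subsets of edges by their positions gives a layering with one layer and any rule, so $F$ has
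a full layering. Alternatively, take $\{E_A:A\in S\}$ as a first layer, labeled in this way, with a rule
that has $k\in P$. Take $E_{[k]}$ as a second layer with complex $S$. Its outputs lie in no other edge,
so they can be given new labels. Then $\{a_k\}$ is a root.

We now define $H$, with $Z_0=\emptyset$. Fix a finite tournament in which any $2^k$ vertices are all
beaten by some other vertex~\cite{Er}, and call its vertices \emph{tags}. The label of a set of size at
most $k-2$ consists of a tag and a bit, and the label of a vertex also includes a \emph{color} in
$\{0,1\}$. Given a family of such labels, if one of its tags beats all its other tags, let $\Pi$ be the
largest bit occurring with that tag. Otherwise let $\Pi=0$. The label of a $(k-1)$-set $T$ is a
\emph{prediction} of the labels of the sets $T'\cup\{z\}$, where $z$ is an extra vertex and $T'$ ranges
over the subsets of $T$ of size at most $k-3$. We encode all these data as coordinates of one set
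$\Lambda$. A $k$-set $e$ is an edge of $H$ if:
\begin{itemize}
\item[(i)] for each $z\in e$, the prediction of $e\setminus\{z\}$ is correct; and
\item[(ii)] in case $S\ne2^{[k-1]}$, for each permuted copy of $S$ in $e$, the value of $\Pi$ on its
nonempty members is congruent modulo $2$ to the sum of the colors in $e$.
\end{itemize}

To apply Lemma~\ref{lem:pattern}, suppose the inputs of a rule with complex $S'$ have been labeled. If
$S'$ contains a $(k-1)$-set, follow its prediction, and then give the other $(k-1)$-sets correct
predictions. Otherwise, first color the output vertices. If $S'$ is a copy of $S$, there is at least
one output vertex, so we can make (ii) hold for $S'$. Give all outputs of size at most $k-2$ one tag
that beats every input tag, and the bit equal to the color sum modulo $2$. When (ii) is required, every
copy of $S$ other than $S'$ contains such an output, so (ii) holds. Finally, choose correct predictions.
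Thus $H$ is quasirandom with high probability.

Consider a copy of $F$ in $H$. By (i), two edges sharing $k-1$ vertices have equal labels on
corresponding sets of size at most $k-2$. As $S$ is closed under subsets, all $E_A$ with $A\in S$ agree
with $E_\emptyset$ in this sense. If $S=2^{[k-1]}$, then so does $E_{[k]}$. If not, the sets
$\{b_i:i\in A\}$ and $\{a_i:i\in A\}$ have the same label for each input $A$ of $S$, and (ii) applies.
In either case $E_\emptyset$ and $E_{[k]}$ have color sums of the same parity. These two edges partition
$V(F)$, so every copy of $F$ has even color sum. With probability $1/2$ the color sum of $V(H)$ is odd,
and then $H$ has no perfect $F$-packing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
The construction of $H$ above used only that $\cC$ is unbalanced and has a full rule. Under the present
hypothesis $S=2^{[k-1]}$, and no full rule has an input of size $k-1$. Join two vertices of $F$ if their
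links share an edge, and call the components of this graph \emph{blocks}. By (i), every block is
monochromatic in every copy of $F$ in $H$. For any $g>1$, the number of vertices of color $1$ is not
divisible by $g$ with probability at least $1/2$. So if $F$ is packable, its block sizes have greatest
common divisor $1$.

It remains to see that the blocks are the classes of a full layering. By Theorem~\ref{thm:gcd}, $F$ has
some full layering. In its order, (L2) shows that each $(k-1)$-set has the same position in all edges
containing it. Keep this order. As layers, take the components of the relation of sharing $k-1$
vertices, each with a rule whose inputs are all nonempty sets of size at most $k-2$. Label vertices by
their blocks, the other inputs by their sizes, and outputs by their layer and position. Two edges
sharing $k-1$ vertices have their corresponding vertices in the same blocks, so (L1) holds, and (L2) is
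immediate.
\end{proof}

\end{document}
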